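\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Morse index one for the ground states]{\bf Morse index one for the ground states of the cubic Gross--Pitaevskii equation in dimensions $d \geq 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelinovsky and Sobieszek showed, under two non-degeneracy assumptions, that the Morse index of the ground state of the cubic Gross--Pitaevskii equation with a harmonic potential in dimensions $d \geq 13$ does not depend on the amplitude once the amplitude is large. We give a short proof that needs neither assumption. It shows that the radial Morse index equals one and the radial kernel is trivial, for every amplitude and also for the singular solution. All these solutions lie below one explicit function, and the square of this function is an admissible weight in a Hardy inequality on a subspace of codimension one.
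\end{abstract}

\maketitle

\section{Introduction}

We study positive radial solutions of the focusing cubic Gross--Pitaevskii equation
\begin{equation}
\label{GP}
-\Delta u + r^2 u - u^3 = \lambda u, \qquad r = |x|, \quad x \in \mathbb{R}^d,
\end{equation}
where $\Delta = \partial_r^2 + \frac{d-1}{r}\partial_r$ on radial functions. Let $\|\cdot\|$ be the norm of $L^2_r := L^2((0,\infty), r^{d-1}dr)$. The energy space is
$$
\mathcal{E} := \{ v \in L^2_r : \; v' \in L^2_r, \; rv \in L^2_r \}.
$$

Equation (\ref{GP}) is energy supercritical for $d \geq 5$. In this range, a singular solution was constructed by Selem, Kikuchi, and Wei \cite{SKW}. Bizon, Ficek, Pelinovsky, and Sobieszek \cite{BFPS} constructed bounded solutions of every amplitude. Under non-degeneracy assumptions, they also showed that $\lambda$ oscillates at large amplitudes if $5 \leq d \leq 12$ and is monotone if $d \geq 13$. The same threshold appears in the classical work of Joseph and Lundgren \cite{JL}.

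We adopt the setting of \cite{PS}. Consider solutions $u \in \mathcal{E} \cap C^2(0,\infty)$ of (\ref{GP}) such that
\begin{equation}
\label{class}
u(r) > 0, \quad u'(r) < 0 \quad \mbox{for } r > 0, \qquad \lambda \in (d-4,d).
\end{equation}
Such a solution is a {\em ground state} of amplitude $b > 0$ if $u(0) = b$ and $u'(0) = 0$. It is then denoted by $\mathfrak{u}_b$, with $\lambda = \lambda(b)$. It is a {\em singular solution} if
\begin{equation}
\label{singular}
r u(r) = \sqrt{d-3} + \mathcal{O}(r^2), \qquad (r u(r))' \to 0 \qquad \mbox{as } r \to 0.
\end{equation}
It is then denoted by $\mathfrak{u}_\infty$, with $\lambda = \lambda_\infty$. For existence, see \cite[Theorems 1.1 and 1.2]{BFPS} and \cite{SKW}. We do not need uniqueness of $\lambda(b)$ or $\lambda_\infty$, because our results hold for every choice.

{\em The aim of this paper is to compute the Morse index of these solutions by an elementary argument.} As in \cite{PS}, the index is the number of negative eigenvalues of the radial operators
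$$
\mathcal{L}_b := -\Delta + r^2 - \lambda(b) - 3\mathfrak{u}_b^2, \qquad
\mathcal{L}_\infty := -\Delta + r^2 - \lambda_\infty - 3\mathfrak{u}_\infty^2
$$
in $L^2_r$, with form domain $\mathcal{E}$. The form domain $\{v \in \mathcal{E} : r^{-1}v \in L^2_r\}$ used for $\mathcal{L}_\infty$ in \cite{PS} equals $\mathcal{E}$ by Hardy's inequality.

The main theorem of Pelinovsky and Sobieszek \cite[Theorem 1.1]{PS} states that, for every $d \geq 13$, there is $b_0 > 0$ such that the Morse index of $\mathcal{L}_b$ is finite and independent of $b \in (b_0,\infty)$. The following theorem contains this statement, with any $b_0$, and gives the value of the index.

\begin{theorem}
\label{theorem-main}
Let $d \geq 13$. For every $b > 0$, the Morse index of $\mathcal{L}_b$ equals one and its kernel is trivial. More precisely, its two lowest eigenvalues satisfy
$$
\mu_1 < 0 < d - \lambda(b) \leq \mu_2.
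$$
\end{theorem}

\begin{remark}
The proof in \cite{PS} matches the asymptotics of two families of solutions as $b \to \infty$. It relies on two assumptions, namely that certain leading coefficients in these asymptotics do not vanish. We use no such assumptions and no limit $b \to \infty$.
\end{remark}

The proof of Theorem \ref{theorem-main} is built on the function and the radius
\begin{equation}
\label{U-def}
U(r) := \frac{\sqrt{d-3}}{r}\, e^{-\alpha r^2/2}, \quad \alpha := \frac{4}{11}, \qquad R := \sqrt{\frac{d-7}{2}}.
\end{equation}
We show that $-\Delta + r^2 - d - 3U^2$ is nonnegative on functions vanishing at $r = R$. This inequality is used twice. First, it provides the comparison principle that gives $\mathfrak{u}_b < U$. Second, it then makes $\mathcal{L}_b$ positive on a subspace of codimension one.

The same argument covers the singular solution. Together with Theorem \ref{theorem-main}, it recovers \cite[Theorem 1.2]{PS}, which states that $\mathcal{L}_b$ and $\mathcal{L}_\infty$ have the same index for large $b$.

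\begin{theorem}
\label{theorem-infty}
Let $d \geq 13$. The Morse index of $\mathcal{L}_\infty$ equals one and its kernel is trivial. Its two lowest eigenvalues satisfy $\mu_1 < 0 < d - \lambda_\infty \leq \mu_2$.
\end{theorem}

\begin{remark}
The value one was conjectured in \cite{PS} from numerical evidence. The closest earlier result is due to Pelinovsky, Wei, and Wu \cite[Theorem 1.2]{PWW}: the index of $\mathcal{L}_\infty$ is infinite for $5 \leq d \leq 12$, is one or two for $13 \leq d \leq 15$, and is one for $d \geq 16$. They also obtain non-degeneracy for $d \geq 16$. Theorem \ref{theorem-infty} decides the three remaining dimensions.

Like ours, their argument compares $\mathcal{L}_\infty$ with an explicit operator, in their case $-\Delta + r^2 - 3(d-3)r^{-2}$. For $d = 13$, the second radial eigenvalue of that operator is $7$, whereas $\lambda > 9$. This is why we need the Gaussian factor in (\ref{U-def}).
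\end{remark}

\begin{remark}
The general tools are known. The link between Hardy's inequality and stability of singular solutions is due to Brezis and V\'azquez \cite{BV}. Bounding a solution by an explicit stable singular subsolution is a method used for fourth-order problems in \cite{DDGM,CEGM}. Hardy inequalities are classically derived from a nonvanishing solution of a linear equation, see \cite{GM}. Our contribution is the choice of $U$ and $R$ for which one inequality gives both the pointwise bound and the spectral bound.
\end{remark}

Section \ref{sec-prel} collects elementary facts about the solutions. The Hardy inequality is proved in Section \ref{sec-hardy} and the pointwise bound in Section \ref{sec-bound}. Both theorems are deduced in Section \ref{sec-proofs}.

\section{Preliminary results}
\label{sec-prel}

From now on, $d \geq 13$, and $u$ stands for a ground state or a singular solution, with its parameter $\lambda$. In both cases,
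\begin{equation}
\label{origin}
u(r) = \mathcal{O}(r^{-1}), \qquad u'(r) = \mathcal{O}(r^{-2}) \qquad \mbox{as } r \to 0.
\end{equation}
We use the following standard properties of $\mathcal{E}$. Its elements are continuous on $(0,\infty)$, it is compactly embedded in $L^2_r$, and Hardy's inequality holds:
\begin{equation}
\label{hardy}
\| v' \|^2 \geq \frac{(d-2)^2}{4} \| r^{-1} v \|^2, \qquad v \in \mathcal{E}.
\end{equation}
Moreover, $C_c^\infty((0,\infty) \setminus \{R\})$ is dense in the closed hyperplane
$$
\mathcal{E}_R := \{ v \in \mathcal{E} : \; v(R) = 0 \}.
$$

\begin{remark}
The range of $\lambda$ in (\ref{class}) is part of the definition of $\lambda(b)$ and $\lambda_\infty$ in \cite{PS}. It is also forced by the equation, see \cite[Propositions 2.1 and 2.2]{BFPS}. Testing (\ref{GP}) with $e^{-r^2/2}$ gives $\lambda < d$. The Pohozaev identity $(d-4)\|u'\|^2 + (d+4)\|ru\|^2 = d\lambda\|u\|^2$ and the bound $\|u'\|^2 + \|ru\|^2 \geq d\|u\|^2$ give $\lambda > d-4$.
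\end{remark}

The first lemma says that $u$ decreases faster than the Gaussian.

\begin{lemma}
\label{lemma-decay}
We have $u'(r) < -r u(r)$ for every $r > 0$.
\end{lemma}

\begin{proof}
Set $J(r) := r^{d-1} e^{-r^2/2} (u' + ru)$. By (\ref{GP}),
$$
J'(r) = r^{d-1} e^{-r^2/2} \, (d - \lambda - u^2) \, u.
$$
Since $u$ decreases strictly to zero and $\lambda < d$, there is $r_* \in [0,\infty)$ such that $J' < 0$ on $(0,r_*)$ and $J' > 0$ on $(r_*,\infty)$. By (\ref{origin}), $J(r) \to 0$ as $r \to 0$. Since $u \in \mathcal{E}$, the Cauchy--Schwarz inequality gives $J \in L^1(0,\infty)$. As $J$ is eventually monotone, $J(r) \to 0$ as $r \to \infty$. Hence $J < 0$ on $(0,\infty)$.
\end{proof}

The second lemma is needed only for Theorem \ref{theorem-infty}. The expansion is known \cite{PS}, and we include its short derivation.

\begin{lemma}
\label{lemma-expansion}
A singular solution satisfies
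$$
u(r) = \frac{\sqrt{d-3}}{r} \left[ 1 - \frac{\lambda}{4d-10}\, r^2 + \mathcal{O}(r^4) \right] \quad \mbox{as } r \to 0.
$$
\end{lemma}

\begin{proof}
Write $r = e^t$ and $r u(r) = \sqrt{d-3}\,(1 - \eta(t))$. Then (\ref{GP}) becomes
$$
\eta'' + (d-4)\eta' + (d-3)(1-\eta)(2-\eta)\eta = (\lambda e^{2t} - e^{4t})(1-\eta).
$$
By (\ref{singular}), $\eta = \mathcal{O}(e^{2t})$ as $t \to -\infty$, so that
$$
\eta'' + (d-4)\eta' + 2(d-3)\eta = \lambda e^{2t} + \mathcal{O}(e^{4t}).
$$
Both characteristic roots of the left-hand side are negative. Variation of constants from $-\infty$ therefore gives a particular solution $\frac{\lambda}{4d-10} e^{2t} + \mathcal{O}(e^{4t})$. It coincides with $\eta$, because every nonzero solution of the homogeneous equation is unbounded as $t \to -\infty$.
\end{proof}

\section{Hardy inequality for functions with a node}
\label{sec-hardy}

This section concerns only the linear harmonic oscillator. Its lowest eigenvalue is $d$, and the next lemma shows how much is gained by imposing a zero at $r = R$.

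\begin{lemma}
\label{lemma-hardy}
For every $v \in \mathcal{E}_R$,
\begin{equation}
\label{key}
\| v' \|^2 + \| r v \|^2 - 3 \| U v \|^2 \geq d \| v \|^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(r) := (r^{-5} - R^{-5}) e^{-r^2/2}$ vanishes only at $r = R$. For any smooth $g$,
$$
(-\Delta + r^2 - d)\big(g e^{-r^2/2}\big) = (-\Delta g + 2r g')\, e^{-r^2/2}.
$$
Taking $g = r^{-5} - R^{-5}$, we obtain
$$
(-\Delta + r^2 - d)\phi = 5 r^{-7} (d - 7 - 2r^2) e^{-r^2/2} = W \phi,
$$
where, with $s := r/R$,
$$
W(r) := \frac{5(d-7)}{r^2 p(s)}, \qquad p(s) := \frac{1-s^5}{1-s^2} = 1 + s^2 + \frac{s^4}{1+s}.
$$
For $v \in C_c^\infty((0,\infty)\setminus\{R\})$, integration by parts gives
\begin{equation}
\label{substitution}
\| v' \|^2 + \| r v \|^2 - d\| v \|^2 - \| W^{1/2} v \|^2 = \| \phi \, (v/\phi)' \|^2 \geq 0.
\end{equation}

We claim that $W \geq 3U^2$. For $s \geq 0$, we have $s^2(1-s) \leq \frac{4}{27}$, and so
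$$
\frac{s^4}{1+s} - \frac{s^4}{2} = \frac{s^2}{2}\cdot\frac{s^2(1-s)}{1+s} \leq \frac{2}{27}\, s^2 \leq \frac{1}{11}\, s^2 .
$$
Since $R^2 \geq 3$, it follows that
$$
p(s) \leq 1 + \frac{12}{11}\, s^2 + \frac{1}{2}\, s^4 \leq e^{12 s^2/11} \leq e^{\alpha r^2}.
$$
Finally, $5(d-7) \geq 3(d-3)$ for $d \geq 13$, which proves the claim.

Thus (\ref{substitution}) gives (\ref{key}) on a dense subspace of $\mathcal{E}_R$. By (\ref{hardy}), both sides of (\ref{key}) are continuous on $\mathcal{E}$, so it holds on all of $\mathcal{E}_R$.
\end{proof}

\section{Pointwise bound on the solutions}
\label{sec-bound}

We now compare $u$ with $U$. Let
$$
r_0 := (1-\alpha)^{-1/2} = \sqrt{11/7},
$$
and note that $r_0 < \sqrt{3} \leq R$. Since $\lambda > d-4$ and $d \geq 13$,
\begin{equation}
\label{lambda-alpha}
\lambda - (2d-5)\alpha > \frac{3d-24}{11} \geq \frac{15}{11} = (1-\alpha^2)\, r_0^2.
\end{equation}
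This inequality makes $U$ a subsolution of (\ref{GP}) on $(0,r_0]$.

\begin{lemma}
\label{lemma-sub}
For $r \in (0,r_0]$, we have $(-\Delta + r^2 - \lambda) U \leq U^3$.
\end{lemma}

\begin{proof}
Differentiation gives $\Delta U / U = -(d-3) r^{-2} - (d-2)\alpha + \alpha^2 r^2$. Using $1 - e^{-\alpha r^2} \leq \alpha r^2$, we find
\begin{align*}
\frac{\Delta U}{U} - r^2 + \lambda + U^2
&= \lambda - (d-2)\alpha - (d-3)\frac{1 - e^{-\alpha r^2}}{r^2} - (1-\alpha^2) r^2 \\
&\geq \lambda - (2d-5)\alpha - (1-\alpha^2) r^2.
\end{align*}
The last expression is positive on $(0,r_0]$ by (\ref{lambda-alpha}).
\end{proof}

Lemmas \ref{lemma-hardy} and \ref{lemma-sub} exclude a crossing of $u$ and $U$ on $(0,r_0]$, and Lemma \ref{lemma-decay} excludes it beyond $r_0$.

\begin{lemma}
\label{lemma-bound}
We have $u(r) < U(r)$ for every $r > 0$.
\end{lemma}

\begin{proof}
The inequality holds for small $r > 0$. For a ground state, this is because $u$ is bounded. For a singular solution, it follows from Lemma \ref{lemma-expansion}, since $\frac{\lambda}{4d-10} > \frac{\alpha}{2}$ by (\ref{lambda-alpha}).

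\medskip

{\em The interval $(0,r_0]$.} Suppose that $U - u$ has a first zero $r_1 \in (0,r_0]$. Define $z := U - u$ on $(0,r_1)$ and $z := 0$ on $[r_1,\infty)$. By (\ref{origin}) and $r_1 < R$, we have $z \in \mathcal{E}_R$. On $(0,r_1)$, where $0 < u < U$, Lemma \ref{lemma-sub} gives
$$
(-\Delta + r^2 - \lambda) z \leq U^3 - u^3 \leq 3U^2 z.
$$
Multiply by $z r^{d-1}$ and integrate over $(0,r_1)$. The boundary term $r^{d-1} z z'$ vanishes at $r_1$ and is $\mathcal{O}(r^{d-4})$ as $r \to 0$. Hence
$$
\| z' \|^2 + \| r z \|^2 - 3\| U z \|^2 \leq \lambda \| z \|^2 < d \| z \|^2,
$$
which contradicts Lemma \ref{lemma-hardy}. Thus $u < U$ on $(0,r_0]$.

\medskip

{\em The interval $[r_0,\infty)$.} Here $(1-\alpha) r^2 \geq 1$, so Lemma \ref{lemma-decay} gives
$$
\frac{U'}{U} = -\frac{1}{r} - \alpha r \geq -r > \frac{u'}{u}.
$$
Hence $u/U$ is decreasing on $[r_0,\infty)$, and it is less than one at $r_0$.
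\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

The preceding lemmas hold for both kinds of solutions, so one argument proves both theorems.

\begin{proof}[Proof of Theorems \ref{theorem-main} and \ref{theorem-infty}]
Let $\mathcal{L}$ be $\mathcal{L}_b$ or $\mathcal{L}_\infty$. Its quadratic form is
$$
Q(v) := \| v' \|^2 + \| r v \|^2 - \lambda \| v \|^2 - 3 \| u v \|^2, \qquad v \in \mathcal{E}.
$$
By Lemma \ref{lemma-bound}, $3u^2 \leq 3(d-3) r^{-2}$, and $3(d-3) < (d-2)^2/4$ for $d \geq 13$. By (\ref{hardy}), $Q(v) + (\lambda + 1)\|v\|^2$ is therefore equivalent to the squared norm of $\mathcal{E}$. Since $\mathcal{E}$ is compactly embedded in $L^2_r$, the spectrum of $\mathcal{L}$ consists of eigenvalues $\mu_1 \leq \mu_2 \leq \dots$ tending to infinity.

Multiply (\ref{GP}) by $u r^{d-1}$ and integrate. The boundary term $r^{d-1} u u'$ tends to zero as $r \to 0$ by (\ref{origin}). It is integrable, so it also tends to zero along a sequence $r \to \infty$. We obtain
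$$
Q(u) = -2 \| u^2 \|^2 < 0,
$$
and hence $\mu_1 < 0$.

The span of the first two eigenfunctions contains a function $v \neq 0$ with $v(R) = 0$. By Lemmas \ref{lemma-bound} and \ref{lemma-hardy},
$$
\mu_2 \| v \|^2 \geq Q(v) \geq \| v' \|^2 + \| r v \|^2 - 3\| U v \|^2 - \lambda \| v \|^2 \geq (d - \lambda) \| v \|^2.
$$
Thus $\mu_2 \geq d - \lambda > 0$. The operator $\mathcal{L}$ has exactly one negative eigenvalue, and zero is not an eigenvalue.
\end{proof}

\end{document}
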